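\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The massive axial field and the auto-localization of the Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I prove that the Dirac field is localized by its minimal coupling to a massive axial vector field, as Makhlin proposed in 2004. The full Dirac--Proca equations in Minkowski space have a smooth, exponentially localized stationary solution for all positive values of the two masses, every nonzero axial coupling, every half-integer angular momentum and every frequency $0<\omega<m$. Such solutions also exist when a sufficiently small electric charge is added. Neutral solutions with a positive binding energy exist for every sufficiently large norm. Neither the contact approximation nor the non-relativistic limit is used. The axial field of these objects decays exponentially, so it has no Newtonian tail.
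\end{abstract}
\maketitle

{\bf 1.} This letter proves that the Dirac field forms compact objects under the action of its own axial field. Makhlin \cite{Makhlin} proposed this auto-localization for the system
\begin{gather}
\alpha^\mu(\partial_\mu+ieA_\mu+ig\rho_3\aleph_\mu)\psi+im\rho_1\psi=0,\nonumber\\
\partial_\nu F^{\nu\mu}=e\,\psi^+\alpha^\mu\psi,\qquad
\partial_\nu{\cal U}^{\nu\mu}+M^2\aleph^\mu=g\,\psi^+\rho_3\alpha^\mu\psi .
\label{sys}
\end{gather}
Here $\rho_i$ and $\sigma_i$ are two commuting sets of Pauli matrices, $\alpha^\mu=(1,\rho_3\vec\sigma)$, the signature is $(+---)$, and $F$ and ${\cal U}$ are the curls of $A$ and $\aleph$. I work in Minkowski space, which satisfies the gravitational equation $R_{\mu\nu}=0$ of Ref.~\cite{Makhlin}. The argument given there for localization relies on a prescribed singular potential and does not produce a solution of (\ref{sys}).

The same equations describe a spinor coupled to propagating torsion. Fabbri \cite{Fabbri} found exponentially decaying asymptotic forms in the contact approximation, $M\to\infty$ at fixed $g/M$. In that limit the neutral system becomes a cubic Dirac equation, which is solved by the Soler solitons \cite{Soler,CV,ES}. For finite $M$ and $e=0$, Fabbri and Cianci \cite{FC} recently found an exact solution. It has a ring singularity and is not square integrable, and they leave the construction of a regular solution open. The Maxwell--Dirac solitons of Ref.~\cite{EGS} have $g=0$. I know of no earlier existence proof for a regular localized solution with $g\ne0$ and finite $M$.

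I look for $\psi=e^{-i\omega t}\phi(\vec x)$ with static fields $A^\mu$ and $\aleph^\mu=(0,\vec\aleph)$. In the Coulomb gauge, Eqs.~(\ref{sys}) become
\begin{gather}
\big[\vec\alpha\cdot(-i\nabla-e\vec A)+eA^0-g\vec\sigma\cdot\vec\aleph+m\rho_1\big]\phi=\omega\phi,\qquad
-\Delta A^\mu=e\,\phi^+\alpha^\mu\phi,\nonumber\\
\curl\curl\vec\aleph+M^2\vec\aleph=g\vec s,\qquad
\vec s=\phi^+\vec\sigma\phi,\qquad \phi^+\rho_3\phi=0 .
\label{stat}
\end{gather}
Let $(r,\vartheta,z)$ be cylindrical coordinates and $J_z=-i\partial_\vartheta+\sigma_3/2$. A {\em soliton} will mean a smooth solution of (\ref{stat}) with $\phi\neq0$ and finite electromagnetic energy, such that $\phi$, $\vec\aleph$ and all their derivatives decay exponentially.

\medskip
\noindent{\bf Theorem.} {\em Let $m,M>0$, $g\ne0$ and $\kappa\in\mathbb Z+\frac12$.

(a) For every $\omega\in(0,m)$ there is $e_0>0$ such that, whenever $|e|<e_0$, there is a soliton with frequency $\omega$ and $J_z\phi=\kappa\phi$.

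(b) Let $e=0$. There is $N_0<\infty$ such that for every $N>N_0$ there is a soliton with $\int|\phi|^2=N$, $J_z\phi=\kappa\phi$ and $\omega\in(0,m)$, whose total energy obeys
\[
E=\omega N+\tfrac12\int\big(|\curl\vec\aleph|^2+M^2|\vec\aleph|^2\big)<mN .
\]
Moreover, $E/N\to0$ as $N\to\infty$.

(c) The neutral solitons of (a) and (b) have mean distance from the axis $\int r|\phi|^2/\int|\phi|^2\ge|\kappa|/\omega$.}
\medskip

A rotation through $\pi$ about the $x_1$ axis reverses $\kappa$, so I assume $\kappa>0$.

The proof finds the axial field of least energy that binds a level at $\omega$. Optimizing a Dirac eigenvalue over potentials is an idea from the soliton bag model \cite{FL,LT} and from the Keller problem for Dirac operators \cite{DGPV,GV}, where the potentials are scalar or electrostatic. The axial field presents two further difficulties. Its energy controls no derivative of its longitudinal part, and its time component enters the static action with the opposite sign. A chiral rotation removes the first difficulty. A symmetry removes the second and also prevents levels from crossing zero.

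{\bf 2.} Call a vector field {\em poloidal} if it has the form $a_r(r,z)\vec e_r+a_z(r,z)\vec e_z$. These are the fields invariant under the group $O(2)$ generated by the reflections in planes through the $z$ axis. Let $X$ be the Hilbert space of real poloidal fields with the scalar product
\[
(a,b)=\int\big(\curl a\cdot\curl b+M^2a\cdot b\big),\qquad \|a\|^2=(a,a).
\]
I write $\|\cdot\|_p$ for $L^p$ norms and $\langle\cdot,\cdot\rangle$ for the $L^2$ product of spinors. The Helmholtz decomposition and the Sobolev inequality give
\[
ga=W+\tfrac12\nabla\Upsilon,\qquad \dv W=0,\qquad
\|W\|_{H^1}+\|\nabla\Upsilon\|_2+\|\Upsilon\|_6\le C\|a\| .
\]
By uniqueness of the decomposition, $W$ is poloidal and $\Upsilon$ is axisymmetric.

For $\vec\aleph=a$, put $\phi=e^{i\rho_3\Upsilon/2}\chi$. This is the familiar exchange of a pseudovector coupling for a pseudoscalar one \cite{Dyson}. It leaves the vector and axial currents unchanged, and it turns the neutral Dirac operator into
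\begin{equation}
H(a)=-i\vec\alpha\cdot\nabla-\vec\sigma\cdot W+mB(\Upsilon),\qquad
B(\Upsilon)=\rho_1\cos\Upsilon+\rho_2\sin\Upsilon .
\label{H}
\end{equation}
The potential $V(a)=H(a)-H(0)$ is bounded pointwise by $|W|+m|\Upsilon|\in L^6$. Hence
\begin{equation}
\|V(a)\chi\|_2\le C\|a\|\,\|\chi\|_3\le C\|a\|\,\|\chi\|_2^{1/2}\|\chi\|_{H^1}^{1/2}.
\label{bound}
\end{equation}
Approximating $V(a)$ in $L^6$ by bounded potentials of compact support shows that it is compact from $H^1$ to $L^2$. Thus {\em $H(a)$ is self-adjoint on $H^1$, and its spectrum in $(-m,m)$ is discrete.}

The derivative of $V$ in the direction $b\in X$ is
\[
V'(a)b=-\vec\sigma\cdot W_b+mB'(\Upsilon)\Upsilon_b ,
\]
where $W_b$ and $\Upsilon_b$ are the two parts of $gb$. All derivatives of $B$ are bounded, and a product of two $L^6$ functions maps $H^1$ into $L^2$. Therefore $V$ is differentiable, with a Lipschitz derivative, as a map from $X$ to the bounded operators $H^1\to L^2$. In particular, $H(a)$ is continuous in the norm resolvent sense. The form $\langle\chi,V(a)\chi\rangle$ has the second derivative $-m\int\Upsilon_b\Upsilon_{b'}\chi^+B\chi$ in $a$. This is Lipschitz on bounded subsets of $H^1\times X$, because $|\chi|^2\in L^{3/2}\cap L^2$.

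{\bf 3.} I use the axisymmetric class of spinors known from the Maxwell--Dirac problem \cite{Lisi,Abenda}. Let ${\cal H}$ be the real Hilbert space of $L^2$ spinors with $J_z\chi=\kappa\chi$ and $\chi(x_1,x_2,x_3)=\rho_1\bar\chi(x_1,-x_2,x_3)$, and put ${\cal H}^1={\cal H}\cap H^1$. In the block form in which $\rho_3$ is diagonal, its elements are
\[
\chi=r^{-1/2}e^{i(\kappa-\sigma_3/2)\vartheta}u(r,z),\qquad
u=\begin{pmatrix}v\\ \bar v\end{pmatrix},\qquad
v=\frac{f}{\sqrt2}\begin{pmatrix}1\\ i\end{pmatrix}+\frac{h}{\sqrt2}\begin{pmatrix}1\\ -i\end{pmatrix},
\]
with complex functions $f$ and $h$. The operator (\ref{H}) acts on $u$ as
\begin{equation}
-i\rho_3(\sigma_1\partial_r+\sigma_3\partial_z)-\sigma_1W_r-\sigma_3W_z+mB(\Upsilon)+\frac{\kappa}{r}\rho_3\sigma_2 .
\label{red}
\end{equation}
This commutes with $u\mapsto\rho_1\bar u$, so $H(a)$ acts in ${\cal H}$. From now on, spectra and multiplicities refer to ${\cal H}$. With $\pi_j=-i\partial_j-W_j$, the equation $H(a)\chi=\lambda\chi$ reads
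\begin{align}
(\pi_z-i\pi_r)h+me^{-i\Upsilon}\bar h&=(\lambda-\kappa/r)f,\label{eqf}\\
(\pi_z+i\pi_r)f+me^{-i\Upsilon}\bar f&=(\lambda+\kappa/r)h.\label{eqh}
\end{align}
For every $\chi\in{\cal H}$ one has $\chi^+\rho_3\chi=0$. The current $\chi^+\vec\alpha\chi$ is axisymmetric and directed along $\vec e_\vartheta$. The spin density $s[\chi]=\chi^+\vec\sigma\chi$ is poloidal, with
\begin{equation}
r(s_z-is_r)=4f\bar h .
\label{spin}
\end{equation}

Let $G=(-\Delta)^{-1}$ and define
\[
T(\chi)=\big[G|\chi|^2-\vec\alpha\cdot G(\chi^+\vec\alpha\chi)\big]\chi .
\]
By Hardy's inequality both potentials in the bracket are bounded by $C\|\chi\|_{H^1}^2$. The vector potential is axisymmetric and directed along $\vec e_\vartheta$, so it is divergence-free. It follows that $T$ is a continuous cubic map from ${\cal H}^1$ to ${\cal H}$. It now suffices to find $(\chi,a)\in{\cal H}^1\times X$, with $\chi\ne0$, such that
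\begin{align}
&(H(a)-\omega)\chi+e^2T(\chi)=0,\label{D}\\
&(a,b)=g\int s[\chi]\cdot b\quad\text{for all }b\in X.\label{P}
\end{align}
Indeed, averaging a test field over $O(2)$ shows that (\ref{P}) is the weak form of the Proca equation. I show in Sec.~8 that every such pair gives a soliton, with $\vec\aleph=a$ and $A^\mu=eG(\chi^+\alpha^\mu\chi)$.

Three facts about the Dirac equation in this class will be needed.

(i) {\em Zero is never an eigenvalue of $H(a)$.} The matrix $\rho_3\sigma_2$ represents $\alpha_\vartheta=\vec\alpha\cdot\vec e_\vartheta$ and anticommutes with every term of (\ref{red}) except the last. Therefore
\[
{\rm Re}\,\langle\alpha_\vartheta\chi,H(a)\chi\rangle=\kappa\int\frac{|\chi|^2}{r}.
\]
For smooth $\chi$ of compact support, the integration by parts has no boundary term because $|u|^2=O(r)$. The identity extends to ${\cal H}^1$ by density, since $\int|\chi|^2/r=-\int\partial_r|\chi|^2\le2\|\chi\|_2\|\nabla\chi\|_2$. For an eigenvector it gives
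\begin{equation}
|\lambda|\int|\chi|^2\ge\kappa\int\frac{|\chi|^2}{r}>0 .
\label{size}
\end{equation}
Together with the Cauchy--Schwarz inequality, this also proves part (c) of the theorem.

(ii) {\em The axial current is partially conserved.} Insert (\ref{D}) into $\dv s=2\,{\rm Re}\,[i\chi^+\rho_3(-i\vec\alpha\cdot\nabla\chi)]$. The terms that commute with $\rho_3$ drop out, and $-i\rho_3B=B'$. Hence
\begin{equation}
\dv s[\chi]=2m\,\chi^+B'(\Upsilon)\chi=2m\,\phi^+\rho_2\phi .
\label{pcac}
\end{equation}
Since $s\in L^2$ and $\dv s\in L^{6/5}$, one may integrate by parts against $\Upsilon_b$. For solutions of (\ref{D}) this gives
\begin{equation}
\ell_\chi(b):=\langle\chi,(V'(a)b)\chi\rangle=-\int s\cdot W_b+\tfrac12\int\Upsilon_b\dv s=-g\int s[\chi]\cdot b .
\label{ell}
\end{equation}

(iii) {\em If $\chi$ is an eigenvector with $\lambda>0$, then $s[\chi]\not\equiv0$, and so $\ell_\chi\neq0$.} The gradient of an $H^1_{\rm loc}$ function vanishes almost everywhere on the zero set of the function \cite{LL}. By (\ref{eqh}), $h=0$ almost everywhere on $\{f=0\}$. By (\ref{eqf}), $f=0$ almost everywhere on $\{h=0\}$. So $f\bar h\equiv0$ would force $\chi=0$, and the claim follows from (\ref{spin}).

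{\bf 4.} Let $\lambda(a)$ be the lowest eigenvalue of $H(a)$ in $(0,m)$, and put $\lambda(a)=m$ if there is none. By (i), zero belongs to the resolvent set of every $H(a)$. Hence $\lambda$ is a positive continuous function on $X$, with $\lambda(0)=m$. For $0<\omega<m$, call $a$ {\em admissible} if $\lambda(a)\le\omega$, and define
\begin{equation}
c(\omega)=\inf\big\{\tfrac12\|a\|^2:\ a\text{ admissible}\big\}.
\label{min}
\end{equation}

{\em Admissible fields exist.} Take a smooth radial cutoff $\zeta$ equal to one for $|\vec x|\le3d$, and set
\[
\Upsilon=0,\qquad W=\tfrac12(m-\omega/2)\curl(\zeta r\vec e_\vartheta).
\]
Then $W=(m-\omega/2)\vec e_z$ for $|\vec x|\le 3d$. Take $u=\eta(r/d,z/d)u_0$, where $\eta\ne0$ is a real test function on $(1,2)\times(-1,1)$ and $u_0=(1,0,1,0)^T$. Since $\rho_1u_0=\sigma_3u_0=u_0$, Eq.~(\ref{red}) gives $\|(H(a)-\omega/2)\chi\|_2\le(C/d)\|\chi\|_2$. For large $d$ the operator therefore has spectrum in $(0,\omega)$.

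The next statement supplies compactness. {\em If $a_n$ is bounded in $X$ and $\lambda(a_n)\to\lambda_*<m$, then, after translations along the axis, a subsequence converges weakly to a field $a$ with $\lambda(a)\le\lambda_*$.}

To prove it, let $\chi_n$ be normalized eigenvectors for $\lambda(a_n)$. They are bounded in $H^1$ by (\ref{bound}). They also satisfy
\[
m-\lambda(a_n)\le\|(H(0)-\lambda(a_n))\chi_n\|_2=\|V(a_n)\chi_n\|_2\le C\|\chi_n\|_3 .
\]
Following Lions \cite{Lions}, sum the Sobolev inequality over a lattice of unit cubes $Q$ to get
\[
\|\chi_n\|_3^3\le C\|\chi_n\|_{H^1}^2\sup_Q\|\chi_n\|_{L^3(Q)} .
\]
Thus there are cubes $Q_n$ on which the $L^3$ norm of $\chi_n$ is bounded below. They stay at a bounded distance from the axis. Otherwise they would have arbitrarily many disjoint rotated copies, each carrying the same norm.

Translate these cubes into a fixed ball and pass to weak limits $a$ and $\chi$. By Rellich's theorem, $\chi_n\to\chi$ in $L^3_{\rm loc}$ and $V(a_n)\to V(a)$ in $L^2_{\rm loc}$. Hence $\chi\neq0$ and $H(a)\chi=\lambda_*\chi$. By (i), $\lambda_*>0$, and so $\lambda(a)\le\lambda_*$.

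Apply this to a minimizing sequence for (\ref{min}). The weak limit is admissible, so no norm is lost and the convergence is strong. It follows that {\em the set $Z$ of minimizers is nonempty and compact up to axial translations, and $\dist(a_n,Z)\to0$ for every minimizing sequence.} A minimizer is nonzero, so $c(\omega)>0$. It has $\lambda(a)=\omega$, since otherwise $ta$ would be admissible for some $t<1$.

{\bf 5.} I now show that a minimizer $a$ is generated by the spinor that it binds. Let $K=\ker(H(a)-\omega)$ and fix a nonzero $\chi\in K$.

Suppose that $\ell_\chi(b)<0$. The compression of $V'(a)b$ to the finite-dimensional space $K$ then has an eigenvalue $\nu<0$, with an eigenvector $\chi'$. The vector $(V'(a)b-\nu)\chi'$ is orthogonal to $K$, so it equals $-(H(a)-\omega)\xi$ for some $\xi\in{\cal H}^1$. By Sec.~2,
\begin{equation}
\|(H(a+tb)-\omega-t\nu)(\chi'+t\xi)\|_2=O(t^2).
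\label{quasi}
\end{equation}
Therefore $a+tb$ is admissible for small $t>0$, and minimality gives $(a,b)\ge0$.

By (iii), $\ell_\chi\ne0$. The nonzero functional $(a,\cdot)$ is nonnegative on the half-space $\ell_\chi<0$, so it is a negative multiple of $\ell_\chi$. With (\ref{ell}), this means
\begin{equation}
(a,b)=gN_\chi\int s[\chi]\cdot b\quad\text{for all }b\in X,\qquad N_\chi>0 .
\label{EL}
\end{equation}
The spinor $\chi_a=N_\chi^{1/2}\chi$ and the field $a$ solve (\ref{D}) and (\ref{P}) with $e=0$. {\em This proves part (a) for the neutral field.}

The remaining parts require that {\em the eigenvalue $\omega$ of a minimizer is simple.} Equation (\ref{EL}) holds for every nonzero $\chi\in K$. Hence $s[\chi]=p(\chi)s_0$ on $K$, where $s_0\ne0$ is a fixed field and $p(\chi)=1/N_\chi$ is a positive definite quadratic form. If $\dim K\ge2$, choose $\chi_1,\chi_2$ orthonormal for $p$. By (\ref{spin}),
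\[
f_1\bar h_1=f_2\bar h_2,\qquad f_1\bar h_2+f_2\bar h_1=0 .
\]
Where $f_1\bar h_1\ne0$, the ratio $w=f_2/f_1$ satisfies $w+1/w=0$. So on a set of positive measure we have $f_1\neq0$, $f_2=wf_1$ and $h_2=wh_1$, with a constant $w=\pm i$. Almost everywhere on this set, $\nabla f_2=w\nabla f_1$. Subtracting $w$ times Eq.~(\ref{eqh}) for $\chi_1$ from Eq.~(\ref{eqh}) for $\chi_2$ leaves
\[
m(\bar w-w)e^{-i\Upsilon}\bar f_1=0,
\]
which is a contradiction.

Consequently $\chi_a$ is determined by $a\in Z$ up to sign. It depends continuously on $a$ in $H^1$, because the eigenvalue is simple and the normalization is fixed by $\ell_{\chi_a}(a)=-\|a\|^2$. By simplicity and (\ref{quasi}), now used for either sign of $\nu$ and $t$, the function $\lambda$ has the directional derivatives
\begin{equation}
d\lambda(a)\,b=\frac{\ell_{\chi_a}(b)}{\|\chi_a\|_2^2}=-\frac{(a,b)}{\|\chi_a\|_2^2},\qquad a\in Z .
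\label{dl}
\end{equation}

{\bf 6.} To prescribe the norm, keep $e=0$ and set
\[
N_0=\inf_{0<\omega<m}\frac{c(\omega)}{m-\omega},\qquad
E(N)=\inf_{a\in X}\big[N\lambda(a)+\tfrac12\|a\|^2\big].
\]
For every $\omega'\in(0,m)$ we have $E(N)\le N\omega'+c(\omega')$. Hence $E(N)<mN$ when $N>N_0$, and $E(N)/N\to0$ as $N\to\infty$.

Let $N>N_0$. A minimizing sequence for $E(N)$ is bounded, because $\lambda>0$, and it satisfies $\limsup\lambda(a_n)\le E(N)/N<m$. The compactness statement of Sec.~4 and the weak lower semicontinuity of the norm give a minimizer $a$. This field also minimizes (\ref{min}) for $\omega=\lambda(a)$, so Sec.~5 applies to it. Stationarity gives $N\,d\lambda(a)\,b+(a,b)=0$, and comparison with (\ref{dl}) yields $\|\chi_a\|_2^2=N$. The energy of this solution is $E(N)$, which proves part (b).

Rescaling the fields by $1/g$ shows that $N_0$ is proportional to $g^{-2}$. The one-particle normalization $N=1$ is therefore attained whenever $|g|$ is large enough.

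{\bf 7.} I next switch on the charge at a fixed $\omega$, and write $c=c(\omega)$. The minimizers need not be isolated, so the argument perturbs the whole set $Z$. By (\ref{ell}), the solutions of (\ref{D}) and (\ref{P}) are the critical points of
\[
L_e(\chi,a)=\langle\chi,(H(a)-\omega)\chi\rangle+\tfrac12\|a\|^2+\tfrac12e^2\langle\chi,T(\chi)\rangle .
\]
Let $\Sigma\supset Z$ be the sphere $\|b\|^2=2c$ in $X$. For $b\in\Sigma$ close to $Z$, I first solve
\begin{equation}
(H(tb)-\omega)\chi+e^2T(\chi)=0,\qquad \partial_tL_e(\chi,tb)=0
\label{LS}
\end{equation}
for $(\chi,t)\in{\cal H}^1\times\mathbb R$.

When $e=0$ and $b=a\in Z$, the pair $(\chi_a,1)$ is a solution. The linearization there is
\[
(\xi,\tau)\mapsto\big((H(a)-\omega)\xi+\tau y,\ 2\langle y,\xi\rangle+k\tau\big),
\]
where $k$ is a real number, $y=(V'(a)a)\chi_a$, and $\langle y,\chi_a\rangle=-2c\ne0$. This map is a bijection onto ${\cal H}\times\mathbb R$. Indeed, pairing the first component with $\chi_a$ determines $\tau$. By simplicity, the first component then determines $\xi$ up to a multiple of $\chi_a$, and the second component fixes that multiple. The inverse is bounded uniformly on $Z$, by compactness and translation invariance.

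By Sec.~2, the left sides of (\ref{LS}) have derivatives that are Lipschitz on bounded sets. The implicit function theorem therefore applies with uniform constants. Fix a sufficiently small $\varepsilon<\frac12\min(1,\inf_Z\|\chi_a\|_2)$. There is $\delta>0$ such that, for $a\in Z$, $\|b-a\|<\delta$ and small $e$, Eqs.~(\ref{LS}) have exactly one solution with
\begin{equation}
\|\chi-\chi_a\|_{H^1}+|t-1|\le\varepsilon .
\label{near}
\end{equation}
This solution is $C^1$ in $(b,e^2)$, with bounded derivatives. The equations are invariant under $\chi\to-\chi$, and $\chi_a$ is uniformly continuous on $Z$ up to sign. After $\delta$ is decreased, uniqueness shows that the solutions obtained from different points $a$ agree up to the sign of $\chi$. Hence
\[
\Phi_e(b)=L_e(\chi,tb)
\]
is a well-defined $C^1$ function on $\{b\in\Sigma:\dist(b,Z)<\delta\}$, and $|\Phi_e-\Phi_0|\le Ce^2$.

For $e=0$ the field $tb$ has the eigenvalue $\omega$, so it is admissible. Thus $\Phi_0(b)=t^2c\ge c$, with equality on $Z$. If $\Phi_0(b_n)\to c$, then $t_n\to1$ and $t_nb_n$ is a minimizing sequence, so $\dist(b_n,Z)\to0$. The infimum of $\Phi_0$ on the shell $\delta/4\le\dist(b,Z)\le\delta/2$ is therefore larger than $c$. Choose $e_0$ so that, for $|e|<e_0$, the infimum of $\Phi_e$ on this shell still exceeds its infimum on the closed set $\dist(b,Z)\le\delta/2$.

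Apply Ekeland's principle \cite{Ekeland} on that closed set. It gives a minimizing sequence $b_n$ such that $\Phi_e(b)\ge\Phi_e(b_n)-\|b-b_n\|/n$ throughout the set. Eventually $\dist(b_n,Z)<\delta/4$, and so $d\Phi_e(b_n)\to0$ on $\Sigma$.

Let $(\chi_n,t_n)$ be the corresponding solutions of (\ref{LS}), and put $a_n=t_nb_n$. Each pair $(\chi_n,a_n)$ solves (\ref{D}) exactly. The radial component of $\partial_aL_e$ vanishes by (\ref{LS}), and its tangential component is $t_n^{-1}d\Phi_e(b_n)$. By (\ref{ell}),
\[
(a_n,b)-g\int s[\chi_n]\cdot b\to0\qquad\text{for every }b\in X .
\]
After translations, changes of sign and passage to a subsequence, the reference spinors in (\ref{near}) converge in $H^1$, and $(\chi_n,a_n)$ converges weakly to some $(\chi,a)$. The choice of $\varepsilon$ ensures that $\chi\ne0$.

It remains to pass to the limit in the equations. As in Sec.~4, $\chi_n$ and $V(a_n)$ converge in $L^2_{\rm loc}$. The bilinear densities converge in $L^1_{\rm loc}$ and are bounded in $L^{6/5}\cap L^2$, so they converge weakly in both spaces. Their Coulomb potentials then converge weakly in $L^6$. Hence $(\chi,a)$ solves (\ref{D}) and (\ref{P}), which proves part (a) for $|e|<e_0$.

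{\bf 8.} Finally, I show that any solution of (\ref{D}) and (\ref{P}) with $\chi\ne0$ and $0<\omega<m$ gives a soliton. Let $\Pi$ be the projection onto divergence-free fields. The Proca equation and (\ref{pcac}) give
\begin{equation}
(-\Delta+M^2)W=g^2\Pi s,\qquad
\Delta\Upsilon=\frac{4g^2m}{M^2}\,\chi^+B'(\Upsilon)\chi,\qquad
-\Delta A^\mu=e\chi^+\alpha^\mu\chi .
\label{ell2}
\end{equation}
The bilinear densities belong to $L^1\cap L^3$. Therefore $W$, $\Upsilon$ and $A^\mu$ are bounded and lie in $L^6$, and their gradients lie in $H^1$. In particular, the electromagnetic energy is finite. The total potential $V_{\rm tot}=V(a)+eA^0-e\vec\alpha\cdot\vec A$ is bounded and has its gradient in $L^3$. Thus $V_{\rm tot}\chi\in H^1$, and (\ref{D}) gives $\chi\in H^2$.

Suppose that $\chi\in H^k$ with $k\ge2$, and that the gradients of $W$, $\Upsilon$ and $A^\mu$ lie in $H^{k-1}$. The Sobolev product and chain rules put $V_{\rm tot}\chi$ and the right sides of (\ref{ell2}) in $H^k$. Hence both assumptions hold with $k+1$ in place of $k$. By induction all fields are smooth, with bounded derivatives of every order. The chiral rotation can now be undone, which gives a classical solution of (\ref{stat}).

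The potential $V_{\rm tot}$ is uniformly continuous and lies in $L^6$, so it tends to zero at infinity. For $0<\gamma<m-\omega$, put $F_n=\gamma\min(|\vec x|,n)$. Then
\[
(m-\omega)\|e^{F_n}\chi\|_2\le\|(H(0)-\omega)e^{F_n}\chi\|_2
\le\|V_{\rm tot}e^{F_n}\chi\|_2+\gamma\|e^{F_n}\chi\|_2 .
\]
Outside a fixed ball, $|V_{\rm tot}|\le(m-\omega-\gamma)/2$, and that part of the right side can be absorbed on the left. The resulting bound is independent of $n$, so $e^{\gamma|\vec x|}\chi\in L^2$. Interpolation on unit balls with the bounded higher derivatives shows that $\chi$ and each of its derivatives decay exponentially. The same follows for $\phi$ and $\vec s$. It also follows for
\[
\vec\aleph=g(-\Delta+M^2)^{-1}\big(\vec s-M^{-2}\nabla\dv\vec s\,\big),
\]
because the Yukawa kernel decays exponentially. This completes the proof of the theorem.

{\bf 9.} The theorem confirms the auto-localization proposed in Ref.~\cite{Makhlin}, and it provides the regular spinors with propagating torsion sought in Ref.~\cite{FC}. The binding does not involve a fall onto a centre, since all the fields are smooth. Nor have I imposed the parallel-transport Ansatz of Ref.~\cite{Makhlin}. That Ansatz makes $(\psi^+\rho_1\psi)^2+(\psi^+\rho_2\psi)^2$ constant, and so forces it to vanish for a localized field.

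The gravitational interpretation of the axial field does not hold for these objects. In Ref.~\cite{Makhlin} the coefficient of the Newtonian potential is proportional to $m\int\phi^+\rho_2\phi$. Equation (\ref{pcac}) does not depend on any spatial symmetry, and integrating it shows that {\em this coefficient vanishes for every stationary solution with $\phi\in H^1$.} For the solitons above, the entire axial field is exponentially small at large distances.

Several questions remain open. The inequality $E<mN$ is a statement about binding energy, and I have not proved dynamical stability. The argument gives no numerical value for $e_0$, so it does not decide the case of the physical electron. I have not included the gravitational back-reaction of the fields. Within the symmetry class used here, Eq.~(\ref{size}) excludes neutral solitons with $\omega=0$, but it leaves negative frequencies undecided.

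\end{document}
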